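\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tcw}{t_{\mathrm{CW}}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Gibbs-non-Gibbs transitions in lattice Ising models with a Kac-type interaction: A Lebowitz-Penrose theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Ising model on $\Z^d$, $d\ge2$, with a ferromagnetic Kac interaction of range $1/\gamma$, observed through a strictly positive single-site kernel. We show that for all small $\gamma$ the quasilocality of the image measure is decided by a number $\lambda$, computed from conditional variational problems for non-homogeneous profiles. The image is Gibbs if $\lambda<1$ and non-Gibbs if $\lambda>1$. Up to the borderline $\lambda=1$, this identifies the Kac limit of the non-Gibbs region, a problem raised by van Enter and K\"ulske. For independent spin flips, started in zero field slightly below the critical temperature, the limit agrees with the Curie-Weiss model if and only if the interaction is positive definite.
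\end{abstract}

\noindent{\bf AMS subject classification:} 82B20, 82B26, 60K35.

\smallskip
\noindent{\bf Keywords:} Kac model, Gibbs versus non-Gibbs, quasilocality, Lebowitz-Penrose limit, spin-flip dynamics, supermodularity.

\section{Introduction}

A local transformation of a Gibbs measure need not be a Gibbs measure. This was established for renormalization maps in \cite{EFS93} and for stochastic time evolutions in \cite{EFHR02}. The cause is a phase transition in the original system, conditioned on a configuration of the image. On the lattice one has to control all such conditionings at once, and the known sufficient conditions for the two behaviours typically leave a wide gap.

Sharp results exist for a different notion, sequential Gibbsianness. It is used for mean-field models \cite{HK04,KN07,FHM13} and for Kac models on the unit torus \cite{FHM14,JK17,HKK17}. There the range of the interaction is comparable to the size of the system, and the question becomes a variational one. Henning, Kraaij and K\"ulske \cite{HKK17}, completing \cite{JK17}, showed that non-homogeneous profiles do not enlarge the non-Gibbs region of the fuzzy Potts model. For spin-flip dynamics, the analysis of non-constant profiles was left open in \cite{FHM14}.

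One would like these variational problems to describe lattice systems. Van Enter and K\"ulske \cite{EK07} proposed to take the infinite-volume limit first and the Kac limit second, as in the theorem of Lebowitz and Penrose \cite{LP66}, and conjectured that the non-Gibbs region then usually converges to the mean-field one. The question behind their conjecture is:

\emph{When is a transformed lattice model with a long but finite range Gibbs?}

We answer it for Ising spins and noisy single-site transformations, apart from a borderline case. Theorem \ref{thm:main} shows that the answer is given by the variational problems of \cite{FHM14}, taken on tori of all sizes. Theorem \ref{thm:flip} compares it with mean-field theory for spin flips. In contrast to the fuzzy Potts model, non-homogeneous profiles can be worse than all homogeneous ones, and this happens for the most common choice of Kac potential, the indicator of a box.

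The main difficulty is to produce a phase transition at fixed parameters and for every small $\gamma$. In general no symmetry relates the phases, and the only thing we can tune is a discrete configuration. The known low-temperature results for Kac models use a symmetry \cite{CP96,BZ97} or a continuous parameter \cite{BZ02,Pr09}. The random conditionings of \cite{EFS93,EFHR02} are not available in $d=2$, where independent random fields destroy coexistence \cite{AW90}. We construct a balanced conditioning by a greedy rule and prove a Peierls bound for it directly from supermodularity.

Several tools are borrowed. Pointwise maxima of profiles are used in \cite{HKK17}, and their use for periodic minimizers comes from Aubry-Mather theory, see \cite{CL01}. Section \ref{sec:stable} is a sliding argument in the sense of \cite{BN91}. Bounding a supermodular function by its successive increments goes back to \cite{Sh71}. For a positive result on lattice Kac models under block averaging, see \cite{Ku01}.

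Section \ref{sec:model} contains the model and the results, and Section \ref{sec:proofs} the proofs. Three appendices supply the standard lattice estimates in the form we need.

\section{Model and main results}\label{sec:model}

\subsection{The Kac-Ising model and its transforms}

Let $d\ge2$. Let $J:\R^d\to[0,\infty)$ be bounded, symmetric, Riemann integrable, compactly supported and bounded away from zero near the origin, with $\int J=1$. We choose the unit of length so that its support lies in the unit ball. Put $J_\gamma(i)=\gamma^dJ(\gamma i)$ for $i\neq0$, $J_\gamma(0)=0$, and
\[
X_i(\sigma)=\beta\sum_jJ_\gamma(i-j)\sigma_j,\qquad Q(\sigma)=\frac12\sum_i\sigma_iX_i(\sigma),\qquad N=\gamma^{-d}.
\]
The \emph{Kac-Ising model} with parameters $\beta>0$ and $h\in\R$ has the formal weight $\exp(Q(\sigma)+h\sum_i\sigma_i)$ on $\{-1,1\}^{\Z^d}$. We identify a lattice function $a$ with the step function $u\mapsto a_{\lfloor u/\gamma\rfloor}$. Riemann integrability gives
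\begin{equation}\label{eq:riemann}
\sup_{|a|\le1}\|X(a)-\beta J*a\|_\infty\to0\qquad(\gamma\to0).
\end{equation}

Let $K$ be a strictly positive Markov kernel from $\{-1,1\}$ to a finite set $E$. Applying it independently at all sites to a Gibbs measure $\mu$ gives a measure $\mu K$ on $E^{\Z^d}$.

\begin{definition}
The measure $\mu K$ is \emph{Gibbs} if its single-site conditional probabilities have versions which are continuous in the product topology.
\end{definition}

These probabilities are bounded below, so this is the usual lattice notion \cite{EFS93,Ge11}. Observing $b\in E$ at a site changes the field there to
\[
h_b=h+\frac12\log\frac{K(1,b)}{K(-1,b)}.
\]
Let $\ominus,\oplus\in E$ be symbols with the smallest and the largest field. If $h_\ominus=h_\oplus$, the image is a product measure. \emph{We assume throughout that $h_\ominus<h_\oplus$ and that both are non-zero.} For $b\in\{\ominus,\oplus\}$ let $x_b$ be the solution of $x=\beta\tanh(x+h_b)$ with the sign of $h_b$. Then $x_\ominus<x_\oplus$ and $\beta\sech^2(x_b+h_b)<1$.

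\subsection{The conditional variational problem and the main theorem}

A \emph{profile} is a measurable map $\nu$ from $\R^d$ to the probability vectors on $E$. Put
\[
g_\nu(x)=\sum_b\nu_b\log\big(2\cosh(x+h_b)\big),\qquad I_\nu(m)=\sup_x\,\big(xm-g_\nu(x)\big),
\]
to be evaluated pointwise in $u\in\R^d$. For $\nu$ and $m:\R^d\to[-1,1]$ of period $L$ in each coordinate, the conditional free energy is
\[
F_\nu(m)=\int_{[0,L)^d}\Big(I_\nu(m)-\frac\beta2\,m\,J*m\Big).
\]
We call $x=\beta J*m$ the \emph{field} of $m$. The stationarity equation and its linearization are
\begin{equation}\label{eq:stat}
x=T_\nu x:=\beta J*g_\nu'(x),\qquad A_{\nu,x}f:=\beta J*\big(g_\nu''(x)f\big).
\end{equation}
For a periodic solution $x$, let $\varrho(\nu,x)$ be the spectral radius of $A_{\nu,x}$.

\begin{definition}
The \emph{stability index} $\lambda$ is the supremum of $\varrho(\nu,x)$ over all $L$, all $L$-periodic profiles $\nu$ and all $L$-periodic solutions with $x_\ominus\le x\le x_\oplus$.
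\end{definition}

The restriction on $x$ discards metastable states which no conditioning can select.

\begin{theorem}\label{thm:main}
If $\lambda\ne1$, there is $\gamma_0>0$ such that the following holds for all $\gamma<\gamma_0$ and all Gibbs measures $\mu$ of the Kac-Ising model.
\begin{enumerate}[(a)]
\item If $\lambda<1$, then $\mu K$ is Gibbs.
\item If $\lambda>1$, then $\mu K$ is not Gibbs.
\end{enumerate}
\end{theorem}

We make no claim at $\lambda=1$, and we do not prove in general that this set of parameters is thin.

\subsection{Spin flips and comparison with the Curie-Weiss model}

Let $h=0$ and $\beta>1$, and flip the spins independently at rate one for a time $t>0$. Then $h_\oplus=-h_\ominus=h_t$ with $\tanh h_t=e^{-2t}$. Define $\tcw$ by
\begin{equation}\label{eq:tcw}
\coth(2\tcw)=\max_y\big((2\beta-1)\cosh y-y\sinh y\big).
\end{equation}
This is the time at which the Curie-Weiss model loses the sequential Gibbs property \cite{KN07,FHM13}. For $\beta\le3/2$ it equals $-\frac14\log(1-1/\beta)$. Write $\hat J$ for the Fourier transform of $J$.

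\begin{theorem}\label{thm:flip}
In this setting the following holds.
\begin{enumerate}[(a)]
\item If $t>\tcw$, then $\lambda>1$ for every $J$.
\item If $\hat J$ takes a negative value, there is $t_1<\tcw$ such that $\lambda>1$ for all $t>t_1$.
\item There is an absolute constant $\beta_0>1$ such that $\lambda<1$ whenever $\hat J\ge0$, $\beta\le\beta_0$ and $t<\tcw$.
\item For all $\beta>1$ and $t<\tcw$ there is $\eps>0$ such that $\lambda<1$ whenever a dilate of $J$ is within $L^1$-distance $\eps$ of the Yukawa kernel $J_Y$, defined by $\hat J_Y(k)=(1+|k|^2)^{-1}$.
\end{enumerate}
\end{theorem}

Thus for $1<\beta\le\beta_0$ the Kac limit of the lattice model has a single transition at $\tcw$ if and only if $J$ is positive definite. For every $\beta>1$, the Curie-Weiss time is the best possible over all $J$, and it is not attained by the indicator of a box or a ball.

\subsection{Minimizers, hidden phase transitions and the limiting kernels}

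For $\eta\in E^{\Z^d}$ let $\cG(\eta)$ be the set of Gibbs measures for the weight $\exp(Q(\sigma)+\sum_ih_{\eta_i}\sigma_i)$. The following standard reduction is proved in Appendix \ref{app:hidden}.

\begin{lemma}\label{lem:hidden}
For fixed $\gamma$ and $\mu$, the image $\mu K$ is Gibbs if and only if $|\cG(\eta)|=1$ for every $\eta$.
\end{lemma}

The next two propositions are the main technical results.

\begin{proposition}\label{prop:var}
\begin{enumerate}[(a)]
\item Let $\lambda<1$. There are $\delta>0$ and $M<\infty$ with the following property. For every profile $\nu$, periodic or not, there is a solution $x^\nu$ such that $\|T^n_\nu y-x^\nu\|_\infty\to0$, uniformly in $\nu$ and in $x_\ominus-\delta\le y\le x_\oplus+\delta$. Moreover $A_{\nu,x^\nu}\varphi=\varphi-1$ for some function $1\le\varphi\le M$.
\item Let $\lambda>1$. There is a periodic profile $\nu$, with $\nu_\ominus$ and $\nu_\oplus$ bounded away from zero, such that $F_\nu$ has exactly two minimizers $m^\pm$. Their fields satisfy $x^-<x^+$ and $\varrho(\nu,x^\pm)<1$.
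\end{enumerate}
\end{proposition}

In particular, all conditional problems on all tori have unique minimizers if $\lambda<1$, and one of them does not if $\lambda>1$.

\begin{proposition}\label{prop:coex}
Suppose there is a profile as in Proposition \ref{prop:var}(b). Then for every sufficiently small $\gamma$ there is $\eta$ with $|\cG(\eta)|>1$.
\end{proposition}

In the Gibbs case we can also identify the lattice kernels. Let $\nu(\eta)$ be the step profile whose value at $u$ is the point mass at $\eta_{\lfloor u/\gamma\rfloor}$.

\begin{theorem}\label{thm:kernel}
Let $\lambda<1$. As $\gamma\to0$, uniformly in $\eta$ and $i$,
\[
\mu K\big(\eta_i=b\mid\eta_{\Z^d\setminus\{i\}}\big)=\frac{\sum_{s=\pm1}K(s,b)\,e^{s(x+h)}}{2\cosh(x+h)}+o(1),\qquad x=x^{\nu(\eta)}(\gamma i).
\]
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

We first deduce Theorems \ref{thm:main} and \ref{thm:kernel} from the two propositions. Proposition \ref{prop:var} is proved in Sections \ref{sec:prelim} to \ref{sec:two}, Proposition \ref{prop:coex} in Sections \ref{sec:peierls} to \ref{sec:contour}, and Theorem \ref{thm:flip} in Section \ref{sec:flip}. The letters $c,C$ denote positive constants which do not depend on $\gamma$ and may change from line to line.

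\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:kernel}}

Theorem \ref{thm:main}(b) follows from Proposition \ref{prop:var}(b), Proposition \ref{prop:coex} and Lemma \ref{lem:hidden}.

For (a), fix $\eta$ and put $\nu=\nu(\eta)$. We check the hypotheses of Lemma \ref{lem:unique} with $x_i=x^\nu(\gamma i)$, $\varphi_i=\varphi(\gamma i)$ and constants independent of $\eta$. The functions $x^\nu$ and $\varphi-1$ are convolutions of $J$ with uniformly bounded functions, so they are equicontinuous. By \eqref{eq:riemann}, hypothesis (i) holds with $\kappa=1-1/(2M)$ for small $\eps$ and $\gamma$.

For (ii), choose $n$ with $\|T_\nu^ny-x^\nu\|_\infty\le\eps/2$ in Proposition \ref{prop:var}(a). Apply Lemma \ref{lem:conc} to the constant profiles $\delta_\ominus$ and $\delta_\oplus$, and use the FKG inequality, Lemma \ref{lem:stein} and a union bound. For any $\eps'>0$ we find that, with probability at least $1-e^{-cN}$,
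\[
x_\ominus-\delta\le X(\sigma)\le x_\oplus+\delta\quad\text{and}\quad|X(\sigma)-T_\nu X(\sigma)|\le\eps'
\]
within distance $n$ of $\gamma i$. The map $T_\nu$ has range one and is $\beta$-Lipschitz for the supremum norm. So $|X_i-T_\nu^nX(\gamma i)|\le\eps/2$ if $\eps'$ is small, which gives (ii). Lemmas \ref{lem:unique} and \ref{lem:hidden} now prove (a).

Theorem \ref{thm:kernel} follows from \eqref{eq:ratio} by conditioning on the spins off $i$ and using (ii), in which $\eps$ is arbitrary. \qed

\subsection{Preliminaries on the functional}\label{sec:prelim}

All functions in this subsection are periodic. Fields are equicontinuous, and weak convergence of $m$ implies uniform convergence of the field. Hence $F_\nu$ is weakly lower semicontinuous and has minimizers. Also $|F_\nu-F_{\nu'}|\le C\|\nu-\nu'\|_1$.

Put $v=g_\nu''(x)$. The operator $A_{\nu,x}$ is compact and self-adjoint on $L^2(v\,du)$, and a power of it has a strictly positive kernel. So $\varrho$ is an eigenvalue with a continuous strictly positive eigenfunction, it is unchanged if the period is replaced by a multiple, and
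\begin{equation}\label{eq:rayleigh}
\varrho(\nu,x)=\sup_\psi\frac{\beta\ip{\psi}{J*\psi}}{\int\psi^2/v}.
\end{equation}
We write $\nu\preceq\nu'$ if $g'_{\nu(u)}\le g'_{\nu'(u)}$ for almost all $u$, and $\nu\prec\nu'$ if the inequality is strict.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item The field $x$ of a local minimizer $m$ satisfies $m=g_\nu'(x)$, solves \eqref{eq:stat} and has $\varrho\le1$.
\item If $x\le y$ are continuous, $x\le T_\nu x$ and $T_\nu y\le y$, then $x\equiv y$ or $x<y$ everywhere. Distinct minimizing fields are strictly ordered.
\item Minimizing fields lie in $[x_\ominus,x_\oplus]$. If $\nu\prec\nu'$, every minimizer of $F_\nu$ lies below every minimizer of $F_{\nu'}$.
\item If $y$ is continuous and $T_\nu y\le y-c$, then no solution $x$ has $-c<\max(x-y)<c/\beta$. The symmetric statement holds if $T_\nu y\ge y+c$.
\item Let $\nu$ have period $L$ and $m$ period $nL$. Sort the $n^d$ translates $m(\cdot+Lz)$ pointwise into $L$-periodic functions $m_{(1)}\le\dots\le m_{(n^d)}$. Then the free energy of $m$ over $[0,nL)^d$ is at least $\sum_kF_\nu(m_{(k)})$.
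\end{enumerate}
\end{lemma}

\begin{proof}
(a) By strict convexity of $I_\nu$, moving $m$ towards $g'_\nu(x)$ lowers $F_\nu$ to first order unless the two agree. The second variation and \eqref{eq:rayleigh} give $\varrho\le1$.

For $\nu\preceq\nu'$ the function $I_\nu-I_{\nu'}$ is non-decreasing. Together with $J\ge0$ this gives
\begin{equation}\label{eq:submod}
F_\nu(m\wedge m')+F_{\nu'}(m\vee m')\le F_\nu(m)+F_{\nu'}(m').
\end{equation}

(b) At a point where $x=y$ we have $J*(g'_\nu(y)-g_\nu'(x))\le0$, so $x=y$ in a neighbourhood. This proves the first claim. By \eqref{eq:submod}, the minimum of two minimizing fields is again one, and we apply the first claim to it.

(c) For a constant profile, $F_\nu$ is the integral of a Curie-Weiss free energy plus $\frac\beta4\iint J(u-u')(m(u)-m(u'))^2$. So $x_\ominus$ and $x_\oplus$ are the unique minimizing fields for $\delta_\ominus$ and $\delta_\oplus$. Now use \eqref{eq:submod}, which for $\nu\prec\nu'$ is strict unless $m\le m'$.

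(d) The number $a=\max(x-y)$ satisfies $a\le-c+\beta\max(a,0)$.

(e) Sorting preserves the local terms. By the rearrangement inequality, $\sum_km_{(k)}(u)m_{(k)}(u')\ge\sum_zm(u+Lz)m(u'+Lz)$.
\end{proof}

\subsection{The stable case, proof of Proposition \ref{prop:var}(a)}\label{sec:stable}

Let first $\nu$ be periodic, let $x$ be a periodic solution in $[x_\ominus,x_\oplus]$, and write $A=A_{\nu,x}$. The value $A^n1(u)$ is unchanged if $1$ is replaced by the indicator of the ball of radius $n$ about $u$. Since $A$ is bounded from $L^2$ to $L^\infty$, we get $A^n1\le Cn^{d/2}\lambda^{n-1}$ for $n\ge1$. Hence $\varphi=\sum_{n\ge0}A^n1$ satisfies $1\le\varphi\le M$ and $A\varphi=\varphi-1$. By Taylor's formula there is $\eps_0>0$ such that
\begin{equation}\label{eq:contract}
T_\nu(x+\eps\varphi)\le x+\eps(\varphi-\tfrac12),\qquad T_\nu(x-\eps\varphi)\ge x-\eps(\varphi-\tfrac12)
\end{equation}
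for $0\le\eps\le\eps_0$. So $x$ attracts its uniform $\eps_0$-neighbourhood at an exponential rate. All constants are independent of $\nu$ and $x$.

Put $\nu_k=(1-k/n)\nu+(k/n)\delta_\oplus$ with $n\ge8\beta M/\eps_0$, and $x_0=x$. Suppose $x_k$ is a solution for $\nu_k$ in $[x_\ominus,x_\oplus]$, with associated function $\varphi_k$. It is a subsolution for $\nu_{k+1}$. Both $x_\oplus$ and, by \eqref{eq:contract}, $x_k+(4\beta/n)\varphi_k$ are supersolutions. Monotone iteration gives a solution $x_{k+1}\le x_\oplus$ for $\nu_{k+1}$ with $x_k\le x_{k+1}\le x_k+\eps_0/2$.

We claim that $x_n=x_\oplus$. Since $\lambda<1$, the function $\beta\tanh(y+h_\oplus)-y$ has negative slope at each of its zeros in $[x_\ominus,x_\oplus]$. So it is positive on $[x_\ominus,x_\oplus)$. It is non-positive at $y=\min x_n$, which proves the claim.

Now take $\delta=\eps_0/2$. Then $x_\oplus+\delta\le x_{n-1}+\eps_0$. As $T_\nu\le T_{\nu_{n-1}}$, a bounded number of iterations of $T_\nu$ brings this function below $x_{n-1}+\eps_0/2\le x_{n-2}+\eps_0$. Continuing, we get below $x+\eps_0$. The argument from below is symmetric. This proves the assertion for periodic $\nu$.

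Finally, $T_\nu^ny(u)$ depends on $\nu$ only within distance $n$ of $u$, and every profile agrees with a periodic one on any given ball. So the uniform convergence and the bound on $A^n1$ extend to all profiles. \qed

\subsection{Exactly two minimizers, proof of Proposition \ref{prop:var}(b)}\label{sec:two}

Put $\bar h=(h_\ominus+h_\oplus)/2$. Since $x_\ominus<x_\oplus$, we may assume after a global spin flip that $x_\oplus>-\bar h$.

\medskip\noindent\emph{Step 1: there are a periodic profile $\nu^\circ$, with $\nu^\circ_\ominus,\nu^\circ_\oplus\ge c$, and a continuous periodic $y<x_\oplus$, such that $T_{\nu^\circ}y>y$ and no minimizing field of $F_{\nu^\circ}$ is $\ge y$.}

Take a solution $x$ in $[x_\ominus,x_\oplus]$ with $\varrho(\nu,x)>1$ and positive eigenfunction $f$. If $x\equiv x_\oplus$, then $\nu$ is carried by symbols with field $h_\oplus$ and $\varrho<1$. The same holds for $x_\ominus$, so $x_\ominus<x<x_\oplus$ by Lemma \ref{lem:basic}(b). For small $\eps$ the functions $y^\pm=x\pm\eps f$ lie in $(x_\ominus,x_\oplus)$ and satisfy $T_\nu y^-<y^-$ and $T_\nu y^+>y^+$. These inequalities survive a small change of $\nu$, so we may assume $\nu_\ominus,\nu_\oplus\ge c$. If no minimizing field is $\ge y^+$, we are done.

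Otherwise let $\nu_s=s\nu+(1-s)\delta_\ominus$ for $s\in[0,1]$. By Lemma \ref{lem:basic}(d), each solution for $\nu_s$ is either \emph{low}, with $\max(x-y^-)\le-c$, or \emph{high}, with $\max(x-y^-)\ge c$. The set of $s$ with a low minimizer is closed and contains $0$. The set with a high minimizer is closed and contains $1$. So some $s$ has both, and $s>0$.

For $s'<s$, minimize $F_{\nu_{s'}}$ under the weakly closed constraint $\max(\beta J*m-y^-)\ge0$. As $s'\uparrow s$, the resulting fields accumulate at high minimizing fields for $\nu_s$, which are strictly below $x_\oplus$. So for $s'$ close to $s$ the constraint is inactive, and we obtain a high solution $y<x_\oplus$ for $\nu_{s'}$. Take $\nu^\circ=\nu_{s''}$ with $s'<s''<s$. Then $T_{\nu^\circ}y>y$, and all minimizers for $\nu^\circ$ are low by Lemma \ref{lem:basic}(c).

\medskip\noindent\emph{Step 2: a family of profiles along which the minimizer jumps.} Define the increasing function
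\[
w(x)=\log\cosh(x+h_\oplus)-\log\cosh(x+h_\ominus).
\]
We have $w''<0$ for $x>-\bar h$, so there $x$ is a strictly convex function of $w$. On the other hand
\[
\tanh(x+h_\oplus)=\frac{\cosh(h_\oplus-h_\ominus)-e^{-w(x)}}{\sinh(h_\oplus-h_\ominus)}
\]
has a negative second derivative in $w$. Fix $\nu^\dagger=(1-a)\delta_\oplus+a\delta_\ominus$ with $a>0$ so small that $\nu^\dagger\succeq\nu^\circ$, that $g'_{\nu^\dagger}$ is a concave function of $w$ on $[x_\ominus,x_\oplus]$, and that $F_{\nu^\dagger}$ has a unique minimizer, whose constant field exceeds $\max y$ and $-\bar h$. By Lemma \ref{lem:conc}(a) there is a cube $B$, containing the unit ball, such that every minimizing field of a profile equal to $\nu^\dagger$ on $B$ satisfies $x(0)>-\bar h$.

Replace the period $L$ by $nL$. Let $\nu^0\equiv\nu^\dagger$, let $\nu^1$ equal $\nu^\dagger$ on $B$ and $\nu^\circ$ on the rest of the new torus, and put
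\[
\nu^{s,\xi}=(1-s)\nu^0+s\nu^1+\xi\,(\delta_\oplus-\delta_\ominus)
\]
for $s\in[0,1]$ and continuous periodic $\xi$ with $\|\xi\|_\infty$ small. All these profiles satisfy $Ty\ge y+c$.

For large $n$, no minimizing field for $\nu^1$ is $\ge y$. Indeed, such a minimizer would satisfy $m\ge g'_{\nu^\circ}(y)$. So would its sorted translates, whose fields are then $\ge y$. By Step 1 and compactness, each of them has $F_{\nu^\circ}\ge\min F_{\nu^\circ}+c$. By Lemma \ref{lem:basic}(e) the total excess is at least $cn^d$, whereas the change on $B$ contributes only $O(1)$. Fix such an $n$.

The minimizing field for $\nu^0$ is $>y$. By compactness and Lemma \ref{lem:basic}(d), the statements at $s=0$ and $s=1$ persist for small $\xi$. The connectedness argument of Step 1 gives $c_0>0$ such that
\begin{equation}\label{eq:wall}
\begin{gathered}
\text{for each small $\xi$ there is $s\in(0,1)$ for which $\nu^{s,\xi}$ has}\\
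\text{minimizing fields $x^0,x^1$ with $\|x^0-x^1\|_\infty\ge c_0$.}
\end{gathered}
\end{equation}

\noindent\emph{Step 3: a linear independence property.} Let $x^0\ne x^1$ be minimizing fields for some profile. Call $f$ an \emph{extra direction} if either $f=w(x^2)-w(x^0)$ for a third minimizing field $x^2$, or $f=w'(x^0)k$ with $k\neq0$ and $A_{\nu,x^0}k=k$. We claim that, for the profiles $\nu^{s,0}$, any extra direction and $w(x^1)-w(x^0)$ are linearly independent.

Define $x^t$ by $w(x^t)=(1-t)w(x^0)+tw(x^1)$ for $t\in[0,1]$. We have $x^0(0)\neq x^1(0)$, both values exceed $-\bar h$, and the profile equals $\nu^\dagger$ on the unit ball. Hence
\[
t\mapsto x^t(0)-(Tx^t)(0)
\]
is strictly convex. It vanishes at $0$ and $1$. So it has no zero in between, which shows that the $w$-images of three minimizing fields are never collinear. Its derivative at $0$ is non-zero, which shows that $(w(x^1)-w(x^0))/w'(x^0)$ is not fixed by $A_{\nu,x^0}$. This proves the claim.

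\medskip\noindent\emph{Step 4: reduction to finite dimension.} There are $\delta_0>0$ and a finite-dimensional space $\Xi$ of continuous periodic functions, containing the constants, with the following property. For $s\in[0,1]$, $\xi\in\Xi$ with $\|\xi\|_\infty<\delta_0$, and minimizing fields with $\|x^0-x^1\|_\infty\ge c_0$, the $L^2$-projections onto $\Xi$ of $w(x^1)-w(x^0)$ and of any extra direction are linearly independent.

If not, take counterexamples for increasing spaces with dense union and for $\delta_0\to0$. Along a subsequence, $x^0$ and $x^1$ converge uniformly to distinct minimizing fields of some $\nu^{s,0}$. Normalized fixed vectors $k$ are equicontinuous and converge to a non-zero fixed vector. In the case of a third field we may assume $\|x^2-x^1\|_\infty\ge c_0/2$, by exchanging $x^0$ and $x^1$. Then either $x^2$ converges to a third minimizing field, or $x^2-x^0\to0$. In the latter case $(x^2-x^0)/\|x^2-x^0\|_\infty$ is equicontinuous by \eqref{eq:stat} and converges to a non-zero fixed vector. In all cases the linear dependence passes to the limit, contradicting Step 3.

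\medskip\noindent\emph{Step 5: choice of a generic point.} For continuous periodic $x$ with $|x|\le\beta+1$ put
\[
\Psi(\nu,x)=-F_\nu(g_\nu'(x))=\int\big(g_\nu(x)-xg_\nu'(x)\big)+\frac\beta2\ip{g_\nu'(x)}{J*g_\nu'(x)}.
\]
For $\nu=\nu^{s,\xi}$ this is a quadratic polynomial in $(s,\xi)$ with bounded coefficients. So $P(s,\xi)=\max_x\Psi=-\min F$ is semiconvex on $(0,1)\times\{\xi\in\Xi:\|\xi\|_\infty<\delta_0\}$. The derivatives of $\Psi$ in $\xi$ and $x$ are
\begin{equation}\label{eq:dpsi}
\partial_\xi\Psi=w(x)+w'(x)(T_\nu x-x),\qquad\partial_x\Psi=g_\nu''(x)(T_\nu x-x).
\end{equation}
Minimizing fields are ordered and $\Xi$ contains the constants, so $P$ is not differentiable at the points in \eqref{eq:wall}. These points project onto a ball of $\Xi$. They therefore form a set of positive Hausdorff measure in codimension one.

We use three classical facts. The non-differentiability set of a convex function is covered by countably many graphs of d.c.\ functions, that is, of differences of convex functions \cite{Za79}. Compositions of d.c.\ functions are locally d.c.\ \cite{Ha59}. By Alexandrov's theorem, d.c.\ functions have second-order Taylor expansions almost everywhere. So we can pick a point $p=(s,\xi)$ as in \eqref{eq:wall}, lying on one such graph, at which both the graph and the restriction of $P$ to it have such expansions. As $P$ is Lipschitz,
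\begin{equation}\label{eq:second}
P(p+\tau)+P(p-\tau)\le2P(p)+C|\tau|^2
\end{equation}
for small $\tau$ in the tangent hyperplane. This hyperplane contains $\{0\}\times\Xi_0$ for a subspace $\Xi_0\subseteq\Xi$ of codimension at most one.

Let $x,x'$ be minimizing fields at $p$ and let $\tau\in\Xi_0$. Bound the two terms on the left of \eqref{eq:second} from below by $\Psi(\cdot,x)$ and $\Psi(\cdot,x')$. This gives $\ip{w(x)-w(x')}{\tau}\le C|\tau|^2$, so $w(x)-w(x')$ is orthogonal to $\Xi_0$. If $A_{\nu,x}k=k$, use $x+\eps k$ and $x$ instead. Then \eqref{eq:dpsi} gives
\[
\eps\ip{w'(x)k}{\tau}\le C\big(\eps^3+\eps^2|\tau|+|\tau|^2\big).
\]
Taking $\eps=|\tau|^{2/3}$ shows that $w'(x)k$ is orthogonal to $\Xi_0$ as well.

So the projections onto $\Xi$ of all these functions lie on one line. By Step 4 there is no extra direction, for either order of $x^0,x^1$. Hence there are exactly two minimizers, and $\varrho\ne1$ at both. Lemma \ref{lem:basic}(a),(b) completes the proof. \qed

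\subsection{A Peierls inequality for the functional}\label{sec:peierls}

Fix $\nu$ and $m^\pm$ as in Proposition \ref{prop:var}(b). The construction allows a period $L\ge2$. Write $F=F_\nu$ and $F_*=\min F$. Note that $m^+-m^-\ge c$. Put
\[
\theta=\frac{m-m^-}{m^+-m^-},\qquad \rho_m(u)=\mathrm{dist}(\theta(u),\{0,1\})^2+\int J(u-u')(\theta(u)-\theta(u'))^2du'.
\]
If $m$ equals $m^-$ or $m^+$ outside a bounded set, let $\Delta F(m)$ be its excess free energy over that minimizer, computed on any sufficiently large torus.

\begin{lemma}\label{lem:peierls}
We have $\Delta F(m)\ge c\int_{\R^d}\rho_m$.
\end{lemma}

\begin{proof}
We first show that $F(m)-F_*\ge c\min_\pm\|m-m^\pm\|_2^2$ for $L$-periodic $m$. Otherwise there is a minimizing sequence along which the ratio tends to zero. We may assume that $\zeta_n=m_n-m^+\to0$ weakly. Since $I_\nu''\ge1$,
\[
2(F(m_n)-F_*)=\int a_n\zeta_n^2-\beta\ip{\zeta_n}{J*\zeta_n},
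\]
where $a_n\ge1$ is an average of $I_\nu''$ between $m^+$ and $m_n$. Hence $\|\zeta_n\|_2\to0$ and $a_n\to1/v$ in measure, with $v=g_\nu''(x^+)$. A weak limit $\psi$ of $\zeta_n/\|\zeta_n\|_2$ then satisfies $\beta\ip\psi{J*\psi}\ge\max(1,\int\psi^2/v)$. This contradicts $\varrho<1$.

Since $\int\rho_m\le C\min_\pm\|m-m^\pm\|_2^2$, we get $F(m)-c\int\rho_m\ge F_*$ for $L$-periodic $m$. The left side consists of local terms and the pair term
\[
-\iint J(u-u')\Big(\frac\beta2-\frac{2c}{(m^+-m^-)(u)\,(m^+-m^-)(u')}\Big)m(u)m(u').
\]
For small $c$ the bracket is positive. The sorting argument of Lemma \ref{lem:basic}(e) then extends the inequality to all multiples of the period.
\end{proof}

\subsection{A balanced conditioning}\label{sec:balance}

We call the translates of $[0,L)^d$ by $L\Z^d$ \emph{cells}, and index them by $z\in\Z^d$. For a set $V$ of cells, $|V|$ is their number, and $i\in V$ means that $\gamma i$ lies in one of them.

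For small $\delta>0$ let $\nu^\pm=\nu\pm\delta(\delta_\oplus-\delta_\ominus)$. By Lemma \ref{lem:basic}(c) and compactness, the minimizing fields for $\nu^\pm$ converge to $x^\pm$ as $\delta\to0$. By the implicit function theorem the minimizer is unique for small $\delta$, and it has $\varrho<1$.

Choose periodic configurations $\eta^\pm$ approximating $\nu^\pm$ in the sense of Appendix \ref{app:coarse}, with $h_{\eta^-_i}\le h_{\eta^+_i}$, which differ at no more than $C\delta N$ sites per cell. For small $\gamma$, Lemmas \ref{lem:conc} and \ref{lem:unique} apply, with $\varphi$ the positive eigenfunction. So $\cG(\eta^\pm)$ consists of a single, periodic, measure $\pi^\pm$. Let $p^\pm$ be the pressures per cell and $q=p^+-p^-$.

Let $\eta^S$ equal $\eta^+$ on the cells of $S$ and $\eta^-$ elsewhere. For finite $S$ put $D_S=\sum_{i\in S}(h_{\eta_i^+}-h_{\eta_i^-})\sigma_i$ and
\[
\Phi^-(S)=\log\pi^-(e^{D_S})-q|S|,\qquad\Phi^+(S)=\log\pi^+(e^{-D_S})+q|S|.
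\]
Both functions are translation invariant, vanish at $\emptyset$, and are $o(|S|)$ on large cubes. By the FKG inequality they are supermodular: the increment $\Phi^\pm(S\cup\{z\})-\Phi^\pm(S)$ increases with $S\not\ni z$. All increments, and also $q$, are at most $C\delta N$ in absolute value.

\begin{lemma}\label{lem:extreme}
If $z$ is not in the convex hull of $S$, then $\Phi^\pm(S\cup\{z\})\le\Phi^\pm(S)$.
\end{lemma}

\begin{proof}
Choose a linear form, injective on $\Z^d$, which is larger at $z$ than on $S$. Fill a large cube cell by cell in increasing order of this form. Away from the boundary, every increment is at least $\Phi^\pm(S\cup\{z\})-\Phi^\pm(S)$. The sum of the increments is of smaller order than the volume.
\end{proof}

\begin{lemma}\label{lem:greedy}
Every cube of cells $\Lambda$ has a partition $\Lambda=S^+\cup S^-$ such that, for all finite $U\subset\Z^d$ and both choices of sign,
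\[
\Phi^\mp(S^\pm\setminus U)+\Phi^\pm(U\setminus S^\pm)\le\Phi^\mp(S^\pm)+C\delta N|\partial U|.
\]
Here $|\partial U|$ is the number of edges of $\Z^d$ leaving $U$.
\end{lemma}

\begin{proof}
Assign the cells in lexicographic order. If $z$ is put into $S^\pm$, define its cost $\chi(z)$ as the resulting decrease of $\Phi^\mp(S^\pm)$. By Lemma \ref{lem:extreme}, $0\le\chi(z)\le C\delta N$ in either case. Count the costs in $S^+$ positively and those in $S^-$ negatively. Put $z$ into $S^+$ if the signed sum over the earlier cells of its row is $\le0$, and into $S^-$ otherwise.

All partial row sums are then bounded by $C\delta N$. Splitting $U\cap\Lambda$ into row intervals gives
\[
|\chi(U\cap S^+)-\chi(U\cap S^-)|\le C\delta N|\partial U|.
\]
By construction $\Phi^-(S^+)=-\chi(S^+)$. By supermodularity $\Phi^-(S^+\setminus U)\le-\chi(S^+\setminus U)$.

If a finite set is not contained in $\Lambda$, its convex hull has a vertex outside $\Lambda$. Removing such vertices one at a time and using Lemma \ref{lem:extreme}, we get
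\[
\Phi^+(U\setminus S^+)\le\Phi^+(U\cap S^-)\le-\chi(U\cap S^-).
\]
Adding these bounds proves the claim for the upper sign. The other case is symmetric.
\end{proof}

Next we relate $\Phi^\pm$ to partition functions. Let $r$ be the coarse-graining scale of Appendix \ref{app:coarse}. From now on $\omega$ denotes any quantity which tends to zero when $\gamma\to0$, then $r\to0$, then $\delta\to0$, uniformly in all sets involved.

Let $a^\pm_i$ be the average of $m^\pm$ over $\gamma(i+[0,1)^d)$, and let $e^\pm$ be the sum of $\frac12a^\pm_iX_i(a^\pm)$ over one cell. With $\zeta=\sigma-a^\pm$ put
\begin{gather*}
H^\pm_{V,\eta}=e^\pm|V|+\sum_{i\in V}\big(X_i(a^\pm)\zeta_i+h_{\eta_i}\sigma_i\big)+Q(\zeta1_V),\qquad Y_\eta^\pm(V)=\log\sum_{\sigma_V}e^{H^\pm_{V,\eta}},\\
B_V(\zeta)=\beta\sum_{i\in V,\,j\notin V}J_\gamma(i-j)\zeta_i\zeta_j.
\end{gather*}
Up to a constant, $H^\pm_{V,\eta}$ is the exponent in $V$ with boundary condition $a^\pm$.

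\begin{lemma}\label{lem:glue}
For finite sets of cells $S$, $V$ and $W\subseteq\Delta$,
\begin{align}
Y^+_{\eta^S}(V)&\le p^+|V|+\log\pi^+(e^{-D_{V\setminus S}})+\omega N|\partial V|,\label{eq:glueA}\\
Y^-_{\eta^S}(\Delta\setminus W)&\le Y^-_{\eta^{S\setminus W}}(\Delta)-p^-|W|+\omega N|\partial W|.\label{eq:glueB}
\end{align}
\end{lemma}

\begin{proof}
Lemmas \ref{lem:conc} and \ref{lem:stein}, and the convergence of $\eta^\pm$ to $\nu^\pm$, give
\[
\pi^\pm\Big(\Big|\sum_{j\in V'}J_\gamma(i-j)\zeta_j\Big|\Big)\le\omega
\]
for every site $i$ and every set of cells $V'$. Suppose the spins on one side of $\partial V$ have law $\pi^\pm$. Then the maximum of $|B_V|$ over the spins on the other side has expectation at most $\omega N|\partial V|$.

Let $s^\pm$ be the entropy of $\pi^\pm$ per cell. The variational principle gives
\[
p^\pm|V|=s^\pm|V|+\pi^\pm\big(H^\pm_{V,\eta^\pm}+\tfrac12B_V\big).
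\]
The chain rule in lexicographic order gives $\mathrm{Ent}(\sigma_V\mid\sigma_{V^c})\le s^\pm|V|\le\mathrm{Ent}(\sigma_V)$.

Put $Z_\eta=\sum_{\sigma_V}\exp(H^+_{V,\eta}+B_V)$. By the DLR equations and Jensen's inequality,
\[
\log\pi^+(e^{-D_{V\setminus S}})\ge\pi^+(\log Z_{\eta^S})-\pi^+(\log Z_{\eta^+}).
\]
The first expectation is at least $Y^+_{\eta^S}(V)-\omega N|\partial V|$. The second equals $\mathrm{Ent}(\sigma_V\mid\sigma_{V^c})+\pi^+(H^+_{V,\eta^+}+B_V)$, which is at most $p^+|V|+\omega N|\partial V|$. This proves \eqref{eq:glueA}.

For \eqref{eq:glueB}, bound $Y^-_{\eta^{S\setminus W}}(\Delta)$ from below by the Gibbs variational inequality. As trial measure use the product of the marginal of $\pi^-$ on $W$ and the measure proportional to $\exp H^-_{\Delta\setminus W,\eta^S}$.
\end{proof}

\subsection{The contour estimate, proof of Proposition \ref{prop:coex}}\label{sec:contour}

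Fix a cube $\Lambda$, take $S=S^+$ from Lemma \ref{lem:greedy}, and put $\eta=\eta^S$. Let $\mathbb P$ be the Gibbs measure for $\eta$ in a much larger cube $\Delta$ with boundary condition $a^-$. To $\sigma$ associate the function $m$ equal to the block average $\sigma^r$ in $\Delta$ and to $m^-$ outside.

Let $\rho_z$ be the integral of $\rho_m$ over the cell $z$. Put $s_z=1$ if the mean of $\theta$ over this cell exceeds $1/2$, and $s_z=0$ otherwise. Since $J$ is bounded below near $0$, the Poincar\'e inequality on one cell and on two adjacent cells gives
\begin{equation}\label{eq:poincare}
\int_z(\theta-s_z)^2\le C\rho_z,\qquad\rho_z+\rho_{z'}\ge c\ \text{ if $z,z'$ are neighbours and }s_z\ne s_{z'}.
\end{equation}
We show that $\mathbb P(s_0=1)$ is small. Constants are chosen in the order $\eps$, $R$, $\delta$, $r$, $\gamma$, and $\omega$ may depend on $R$.

\medskip\noindent\emph{Contours.} Call a cell an interface cell if $s$ differs at one of its nearest neighbours. Group these cells into classes by joining those at $\ell^\infty$-distance at most $2R$. For a class $\Gamma$, let $\Gamma_k$ be its $k$-neighbourhood in this distance.

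The gradient of $s$, restricted to edges within $\Gamma$, sums to zero around each plaquette. As $d\ge2$, it is the gradient of a finitely supported function $s^\Gamma$, and $s=\sum_\Gamma s^\Gamma$. On the connected set $\Gamma_R$ the difference $s-s^\Gamma$ is constant, and every value of $s^\Gamma$ is taken on $\Gamma$. So $s^\Gamma$ takes two consecutive values, one of them $0$. If $s_0=1$, there is therefore a class with $s^\Gamma=1_U$, where $0\in U\subseteq\Delta$ and $s=1_U$ on $\Gamma_R$. The set $\Gamma$ consists of the endpoints of the edges leaving $U$. At most $C_R^{\,n}$ such sets $U$ have $|\Gamma|=n$.

Put $\Theta_k=\sum_{z\in\Gamma_k}\rho_z$. Then $\Theta_0\ge c|\Gamma|$ by \eqref{eq:poincare}, and $\Theta_R\le CR^d|\Gamma|$. If $R$ is large in terms of $\eps$, some $k\in\{1,\dots,R-1\}$ therefore satisfies
\begin{equation}\label{eq:layer}
\Theta_{k+1}-\Theta_{k-1}\le\eps\,\Theta_{k-1}.
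\end{equation}
Let $\Omega_{U,k}$ be the event that this occurs with given $U$ and $k$.

\medskip\noindent\emph{Cutting along a contour.} Put $G=\Gamma_k\cap\Delta$, $V=U\setminus G$ and $W=U\cup G$. Let $a^U$ equal $a^+$ on $U$ and $a^-$ elsewhere, and define $m^U$ likewise. Let $\hat\sigma$ equal $\sigma$ on $G$ and $a^U$ elsewhere, and let $\hat m$ equal $m$ on $G$ and $m^U$ elsewhere. Cells of $V$ interact only with cells of $U$, and cells of $\Delta\setminus W$ only with cells of $U^c$. Expanding the quadratic form gives
\[
H^-_{\Delta,\eta}=H^+_{V,\eta}+H^-_{\Delta\setminus W,\eta}+B_G(\sigma-a^U)+H^*,
\]
where
\[
H^*=Q(\hat\sigma)-Q(a^-)+\sum_{i\in G}h_{\eta_i}\sigma_i-e^+|V|+e^-|W|
\]
depends only on $\sigma_G$, and the difference of the two $Q$'s is taken term by term.

Only cells of $\Gamma_{k+1}\setminus\Gamma_{k-1}$ contribute to $B_G$. Replace $\sigma-a^U$ there by $m-m^U$, and use the Cauchy-Schwarz inequality, \eqref{eq:poincare} and \eqref{eq:layer}. On $\Omega_{U,k}$ this gives
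\[
|B_G(\sigma-a^U)|\le N\big(C\eps\,\Theta_{k-1}+\omega|\Gamma|\big).
\]

In $H^*$ and in $\Delta F(\hat m)$, all cells which are not in or next to $G$ contribute zero. So Lemma \ref{lem:LP} gives, for each value of $m$ on $G$,
\[
\log\sum_{\sigma_G:\,\sigma^r=m}e^{H^*}\le-N\big(\Delta F(\hat m)+F_*|G|\big)+\omega N|\Gamma|.
\]
The same lemma gives $|p^-+NF_*|\le\omega N$. As $\hat m=m$ on $\Gamma_k$, the sum $\Theta_{k-1}$ is determined by the values of $m$ on $G$, and Lemma \ref{lem:peierls} gives $\Delta F(\hat m)\ge c\,\Theta_{k-1}$.

Choose $\eps$ so that this gain dominates $C\eps\,\Theta_{k-1}$, and recall that $\Theta_{k-1}\ge c|\Gamma|$. Summing over the values of $m$ on $G$ and over the remaining spins yields
\[
\log\mathbb P(\Omega_{U,k})\le Y^+_\eta(V)+Y^-_\eta(\Delta\setminus W)+p^-|G|-Y^-_\eta(\Delta)-(c-\omega)N|\Gamma|.
\]

\noindent\emph{Using the balance.} As $\Delta\uparrow\Z^d$, uniqueness of $\pi^-$ gives $Y^-_{\eta^{S'}}(\Delta)-Y^-_{\eta^-}(\Delta)\to\Phi^-(S')+q|S'|$ for each of the finitely many $S'\subseteq\Lambda$. Inserting Lemma \ref{lem:glue}, we get for large $\Delta$
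\[
\log\mathbb P(\Omega_{U,k})\le\Phi^+(V\setminus S)+\Phi^-(S\setminus W)-\Phi^-(S)-q|S\cap G|-(c-\omega)N|\Gamma|.
\]
Replacing $V$ and $W$ by $U$, and dropping the term with $q$, costs at most $C\delta N|G|\le\omega N|\Gamma|$. Lemma \ref{lem:greedy} now gives
\[
\mathbb P(\Omega_{U,k})\le e^{-(c-\omega)N|\Gamma|}.
\]

Fix $\delta$ and $r$ so that $\omega<c/2$ for small $\gamma$, sum over $U$ and $k$, and let $\Delta\uparrow\Z^d$. For all small $\gamma$, uniformly in $\Lambda$, we obtain a measure in $\cG(\eta^{S^+})$ under which $s_0=1$ has probability at most $1/4$.

The same argument with the signs exchanged gives a measure in $\cG(\eta^{S^+\cup\Lambda^c})$ under which this probability is at least $3/4$. The two conditionings agree on $\Lambda$. Let $\Lambda\uparrow\Z^d$ along a subsequence on which the conditionings and both measures converge. The event $\{s_0=1\}$ is local, so the limits are distinct Gibbs measures for the same conditioning. \qed

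\subsection{Spin flips, proof of Theorem \ref{thm:flip}}\label{sec:flip}

Write $\tau_\pm=\tanh(x\pm h_t)$ and $C_t=\cosh2h_t=\coth2t$. A periodic $m$ with field $x$ equals $g'_\nu(x)$ for some profile if and only if $\tau_-\le m\le\tau_+$. Such a field satisfies $|x|\le x_\oplus$, because $\max|x|\le\beta\tanh(\max|x|+h_t)$. Eliminating $\nu$, we find that $g''_\nu(x)$ equals
\begin{equation}\label{eq:v}
v(x,m)=1+\tau_+\tau_--m(\tau_++\tau_-)=\frac{2(\cosh2x-m\sinh2x)}{\cosh2x+C_t}.
\end{equation}
For constant $m$ and $x=\beta m$, the profile has magnetization
\[
\alpha(m)=\nu_\oplus-\nu_\ominus=\frac{m(\cosh2x+C_t)-\sinh2x}{\sinh2h_t}.
\]
Both $\alpha'(m)$ and $1-\beta v$ have the sign of $C_t-f(2x)$, where $f$ is the function maximized in \eqref{eq:tcw}.

\begin{proof}[Proof of (a)]
Let $m_0\ge0$ maximize $f(2\beta m)$, and put $x_0=\beta m_0$. Then $f(2x_0)\geq 2\beta-1>1$, that is, $\beta(1+\tanh^2x_0)>1+2x_0\tanh x_0$. If $x_0\ge x_\oplus$, then $x_0\ge\beta\tanh x_0$, and we would get $\beta\sech^2x_0>1$, which is false for such $x_0$. So $x_0<x_\oplus$, and $\alpha<1$ on $[0,m_0]$.

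For $t>\tcw$ we have $\alpha'(m_0)<0$. If $\alpha(m_0)\ge-1$, this is an unstable solution. Otherwise $\alpha$, which starts from $\alpha(0)=0$, has negative slope at a point where it lies in $(-1,0)$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $t=\tcw$. Then $\alpha'\ge0$, so $0\le\alpha(m_0)<1$. Also $\alpha'(m_0)=\alpha''(m_0)=0$ and $\beta v(x_0,m_0)=1$. Differentiating $m=g'_\nu(\beta m)$ twice along the constant solutions gives $g_\nu'''(x_0)=0$. This forces $\tau_+\tau_-\le0$. Hence, at $(x_0,m_0)$,
\[
v_m^2+v_{xm}=2(\tau_+^2+\tau_+\tau_-+\tau_-^2-1)<0.
\]

Since $\hat J$ is continuous and $\hat J(0)=1$, there are rational $k$ with $j=\hat J(k)$ negative and arbitrarily close to zero. For small $\eps$, the function $m=m_0+\eps\cos(k\cdot u)$ satisfies $\tau_-<m<\tau_+$. Expand
\[
v(x_0+\beta j\eps,m_0+\eps)=\beta^{-1}+v_1\eps+v_2\eps^2+O(\eps^3),
\]
so that $v_1=v_m+O(j)$ and $v_2=\beta jv_{xm}+O(j^2)$. Take $\psi=1+\eps\frac{\beta v_1}{1-j}\cos(k\cdot u)$. The spatial mean of $\beta\psi\,J*\psi-\psi^2/v$ is
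\[
\frac{\eps^2}2\Big(\frac{\beta^3v_1^2\,j}{1-j}+\beta^2v_2\Big)+O(\eps^3)=\frac{\eps^2\beta^3}2\big(j(v_m^2+v_{xm})+O(j^2)\big)+O(\eps^3).
\]
This is positive if first $|j|$ and then $\eps$ are small. By \eqref{eq:rayleigh}, $\lambda>1$. The same $m$ and $\psi$ work for all $t$ near $\tcw$, and (a) covers the later times.
\end{proof}

\begin{proof}[Proof of (c)]
Put $\cE=\frac12\iint J(u-u')(\psi(u)-\psi(u'))^2=\|\psi\|_2^2-\ip\psi{J*\psi}$. We have $|m|\le\bar m:=x_\oplus/\beta$, and $\bar m\to0$ as $(\beta,h_t)\to(1,0)$.

Let first $h_t\le h_1$, where $h_1$ and $\beta_0-1$ are small absolute constants. With $z=\tanh x$ and $v_0=\sech^2h_t$, formula \eqref{eq:v} gives
\[
\frac{v_0}v=\frac{1-z^2\tanh^2h_t}{1+z^2-2mz}\ge1+2mx-\frac54x^2.
\]
Put $\phi=\psi m$. Symmetrizing the double integral gives
\[
\int\psi^2m\,J*m\ge\ip\phi{J*\phi}-\bar m^2\cE.
\]
By Jensen's inequality, $\|\psi\,J*m-J*\phi\|_2^2\le2\bar m^2\cE$. Since $0\le\hat J\le1$, it follows that $\|\psi\,J*m\|_2^2\le\frac54\ip\phi{J*\phi}+10\bar m^2\cE$. Therefore
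\[
v_0\int\frac{\psi^2}v-\ip\psi{J*\psi}\ge\Big(1-2\beta\bar m^2-\frac{25}2\beta^2\bar m^2\Big)\cE+\Big(2\beta-\frac{25}{16}\beta^2\Big)\ip\phi{J*\phi}\ge0.
\]
So $\lambda\le\beta v_0$, which is less than one for $t<\tcw$.

Let now $h_t\ge h_1$, and put $\bar v=1-v\ge m^2$. Where $|x|\le h_1/2$ we have $\bar v\ge\tanh^2(h_1/2)$. Elsewhere $J*\bar v\ge(x/\beta)^2\ge h_1^2/16$. So $\bar v+J*\bar v\ge c_1$ for an absolute constant $c_1>0$. Since $\int\psi^2J*\bar v\le2\int\psi^2\bar v+4\cE$, we get
\[
\int\frac{\psi^2}v-\ip\psi{J*\psi}\ge\int\psi^2\bar v+\cE\ge\frac{c_1}4\|\psi\|_2^2.
\]
Thus $\lambda\le\beta/(1+c_1/4)$, which is less than one after decreasing $\beta_0$.
\end{proof}

\begin{proof}[Proof of (d)]
Put $r_\pm(x)=\beta\tanh(x\pm h_t)-x$. For $t<\tcw$, every $x\in[-x_\oplus,x_\oplus]$ is a constant solution with $\beta v<1$, for weights proportional to $(-r_-,r_+)$. This means $r_+'r_--r_+r_-'>0$. Also $r_+'(x)\le r_+'(0)<0$ for $x\geq0$.

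So for small $a>0$ the function $\phi(x)=r_+(|x|)+a$ is concave and positive on this interval, and
\[
\phi'r_\pm-\phi r_\pm'\ge c>0.
\]
At $0$ this holds for both one-sided derivatives. We may therefore smooth $\phi$, keeping these properties.

The index $\lambda$ is invariant under dilations, so assume $\|J-J_Y\|_1<\eps$. Given a periodic solution, put $\tilde x=\beta J_Y*m$. Then $|\tilde x|\le x_\oplus$, $|\tilde x-x|\le\beta\eps$ and $(1-\nabla^2)\tilde x=\beta m$. Writing $\nu_\pm$ for $\nu_\oplus,\nu_\ominus$, we have
\[
\beta m-\tilde x=\sum_\pm\nu_\pm r_\pm(\tilde x)+O(\eps),\qquad\beta v=1+\sum_\pm\nu_\pm r'_\pm(\tilde x)+O(\eps).
\]
By concavity of $\phi$,
\[
(1-\nabla^2)\phi(\tilde x)\ge\phi(\tilde x)+\phi'(\tilde x)(\beta m-\tilde x)\ge\beta v\,\phi(\tilde x)+c-O(\eps).
\]
Convolve with $J_Y$ and then replace $J_Y$ by $J$. For small $\eps$ this gives $A_{\nu,x}\phi(\tilde x)\le\phi(\tilde x)-c/2$. Hence $\lambda\le1-c/(2\max\phi)$.
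\end{proof}

\appendix

\section{Hidden phase transitions are visible}\label{app:hidden}

\begin{proof}[Proof of Lemma \ref{lem:hidden}]
For a finite set $\Delta\ni i$, Bayes' formula gives
\begin{equation}\label{eq:ratio}
\frac{\mu K(b\mid\eta_{\Delta\setminus\{i\}})}{\mu K(\eta_i\mid\eta_{\Delta\setminus\{i\}})}=\mathbb E\Big(\frac{K(\sigma_i,b)}{K(\sigma_i,\eta_i)}\,\Big|\,\eta_\Delta\Big).
\end{equation}
The right side is an affine function of $\mathbb E(\sigma_i\mid\eta_\Delta)$, and is non-constant if $h_b\ne h_{\eta_i}$. This conditional expectation lies between the expectations in $\Delta$ with fields $h_{\eta_j}$ and minus or plus boundary condition. If $|\cG(\eta)|=1$ for all $\eta$, their difference decreases to zero, uniformly by Dini's theorem. So the conditional probabilities converge uniformly to continuous limits.

Conversely, suppose that the largest and smallest elements of $\cG(\eta)$ give different expectations to $\sigma_i$. A translation-invariant finite-range Ising ferromagnet in a non-zero field has a unique Gibbs measure \cite{Ru72}, and this persists if finitely many fields are changed. Replace $\eta$ by $\oplus$, or by $\ominus$, outside a box. By the FKG inequality, the two resulting expectations of $\sigma_i$ stay apart as the box grows. A continuous version of the conditional probabilities would equal the limit in $\Delta$ at every configuration. By \eqref{eq:ratio}, no such version exists.
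\end{proof}

\section{Coarse graining and concentration}\label{app:coarse}

Let $\nu$ have period $L$. We may assume that $L/\gamma$ is an integer. Otherwise we embed the lattice with mesh $L/\lceil L/\gamma\rceil$, leaving the couplings unchanged. This preserves \eqref{eq:riemann} and the bound $J_\gamma\le C/N$.

We say that $\eta=\eta(\gamma)$ \emph{approximates} $\nu$ if it has period $L/\gamma$ and $\nu(\eta)\to\nu$ weakly. For $r$ dividing $L$, let $\sigma^r$ be the function given on each cube of the $r$-grid by the average of the spins in that cube. For a finite set of cells $V$ and a boundary condition $|a|\le1$, let $H_V(\sigma\mid a)$ and $F_V(m\mid a)$ collect the terms of the lattice exponent and of the free energy which involve $V$. The first lemma is the estimate of \cite{LP66}, see also \cite{Pr09}.

\begin{lemma}\label{lem:LP}
Let $\eta$ approximate $\nu$. Then $\sigma^r$ takes at most $e^{\omega N|V|}$ values on $V$, and
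\begin{align*}
\log\sum_{\sigma_V:\,\sigma^r=m}e^{H_V(\sigma\mid a)}&\le-NF_V(m\mid a)+\omega N|V|,\\
\log\sum_{\sigma_V}e^{H_V(\sigma\mid a)}&\ge-N\min F_V(\cdot\mid a)-\omega N|V|,
\end{align*}
where $\omega\to0$ as $\gamma\to0$ and then $r\to0$, uniformly in $V$, $a$ and $m$.
\end{lemma}

\begin{proof}
Each cube allows $O(N)$ values. By \eqref{eq:riemann} and the $L^1$-continuity of the translates of $J$, replacing $\sigma$ by $\sigma^r$ in the interaction costs $\omega N|V|$. Consider a cube with $n$ sites on which $\eta$ has empirical distribution $\bar\nu$. By Chernoff's bound, the sum of $\exp(\sum_i h_{\eta_i}\sigma_i)$ over the configurations with average $m$ is at most $e^{-nI_{\bar\nu}(m)}$. Since $I_\nu$ is Lipschitz in $\nu$ and $\bar\nu\to\nu$ in $L^1$, the upper bound follows.

For the lower bound, use the Gibbs variational inequality with the product measure of means $\tanh(x(\gamma i)+h_{\eta_i})$, where $x$ is the field of a minimizer.
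\end{proof}

Say that $\pi$ is \emph{$R$-Gibbs at $i$} if it satisfies the DLR equations for $\eta$ in the ball of radius $R/\gamma$ about $i$.

\begin{lemma}\label{lem:conc}
Suppose that $F_\nu$ has a unique minimizer, with field $x$.
\begin{enumerate}[(a)]
\item As the cube $V$ increases to $\R^d$, the fields of all minimizers of $F_V(\cdot\mid a)$ converge to $x$ locally uniformly, uniformly in $a$.
\item Let $\eta$ approximate $\nu$ and let $\eps>0$. There are $R,c>0$ such that, for small $\gamma$, every measure which is $R$-Gibbs at $i$ satisfies $\pi(|X_i-x(\gamma i)|>\eps)\le e^{-cN}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:submod} and compactness, $F_V(\cdot\mid1)$ has a largest minimizer $m_V$. Again by \eqref{eq:submod}, it dominates the minimizers for all $a$, and it decreases with $V$. The limit does not depend on the sequence of cubes, so it is periodic. By dominated convergence it minimizes against perturbations with bounded support. It therefore minimizes $F_\nu$, since otherwise a replacement on a large cube would gain a volume term. The argument from below is symmetric, and this gives (a).

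Fix a cube $V$ for which the error in (a) is at most $\eps/4$ on the central cell. By compactness, an error of at least $\eps/2$ there raises $F_V(\cdot\mid\pm1)$ by a positive amount. Lemma \ref{lem:LP} gives (b) for the boundary conditions $\pm1$, and the FKG inequality gives it for all others.
\end{proof}

\begin{lemma}\label{lem:stein}
Let $\eta$ be arbitrary, let $\pi$ be $2$-Gibbs at $i$, and let $0\le a_j\le J_\gamma(i-j)$. Then
\[
\pi\Big(\Big|\sum_ja_j\big(\sigma_j-\tanh(X_j+h_{\eta_j})\big)\Big|\ge\eps\Big)\le2e^{-c\eps^2N}.
\]
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.5(ii)]{Ch07}. If $(\sigma,\sigma')$ is exchangeable, $\Upsilon$ is bounded and antisymmetric, $f(\sigma)=\mathbb E(\Upsilon(\sigma,\sigma')\mid\sigma)$ and $\frac12\mathbb E(|(f(\sigma)-f(\sigma'))\Upsilon|\mid\sigma)\le C_0$, then $\mathbb P(|f|\ge\eps)\le2e^{-\eps^2/(2C_0)}$.

Obtain $\sigma'$ by resampling one spin, chosen uniformly among the $n$ sites within range of $i$, and take $\Upsilon=n\sum_ja_j(\sigma_j-\sigma_j')$. Then $f$ is the sum in the statement, $|f(\sigma)-f(\sigma')|\le C/N$ and $\mathbb E(|\Upsilon|\mid\sigma)\le C$.
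\end{proof}

\section{A uniqueness criterion}\label{app:unique}

The last step of the next proof is a finite-size argument for attractive systems, compare \cite{MO94}.

\begin{lemma}\label{lem:unique}
Given $\eps,c,R,M>0$ and $\kappa<1$, the following holds for small $\gamma$. Let $\eta$ be a configuration, and suppose there are numbers $x_i$ and $\varphi_i\in[1,M]$ such that for all $i$
\begin{enumerate}[(i)]
\item $\beta\sum_jJ_\gamma(i-j)\big(\sech^2(x_j+h_{\eta_j})+\eps\big)\varphi_j\le\kappa\varphi_i$,
\item $\pi(|X_i-x_i|>\eps)\le e^{-cN}$ whenever $\pi$ is $R$-Gibbs at $i$.
\end{enumerate}
Then $|\cG(\eta)|=1$.
\end{lemma}

\begin{proof}
In a lattice cube of side $\lceil\gamma^{-2}\rceil$, couple the plus and minus measures monotonically, and put $d_i=\mathbb E(X_i^+-X_i^-)$. We have $\mathbb E\sigma_j^\pm=\mathbb E\tanh(X_j^\pm+h_{\eta_j})$. At distance more than $(R+1)/\gamma$ from the boundary, (ii) therefore gives
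\[
d_i\le\beta\sum_jJ_\gamma(i-j)\big(\sech^2(x_j+h_{\eta_j})+\eps\big)d_j+Ce^{-cN}.
\]
Iterating and using (i), we see that the boundary condition changes the mean of the central spin by at most $p_\gamma=C(\kappa^{1/(4\gamma)}+e^{-cN})$.

Now couple the largest and smallest elements of $\cG(\eta)$ monotonically, and let $p=\sup_i\mathbb P(\sigma^+_i\ne\sigma^-_i)$. The DLR equations in such a cube about $i$, and a union bound over the sites within range of it, give $p\le C\gamma^{-2d}p_\gamma\,p$. For small $\gamma$ this forces $p=0$.
\end{proof}

\end{document}
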